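# A Linear Nonperturbative Effect in Threshold Resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonperturbative terms added to threshold resummation are usually taken to start at order $N^2/Q^2$, as in the Drell-Yan process. We show that general processes with massless partons have a stronger infrared sensitivity. When the gluon is given a small mass $m$ through the Higgs mechanism, the two-loop soft function contains a term of order $Nm/Q$. This term correlates the colours of the two incoming partons with that of an outgoing one, and we obtain it in closed form for any number of partons. It vanishes for inclusive Drell-Yan production. It is present in single-hadron and dihadron production, and for a Drell-Yan pair accompanied by two identified hadrons.

## 1. Introduction

Threshold resummation is a standard ingredient of precise predictions for hadron collisions. It sums the logarithms of the Mellin variable $N$ that arise when little energy is left for radiation. The resummed exponent involves gluons of arbitrarily small momentum, so it must be supplemented by nonperturbative (NP) terms. Their coefficients are fitted to data, but their functional form has to come from theory.

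For the Drell-Yan (DY) process, Li, Li and Yuan [1] deduced from the infrared behaviour of the eikonal exponent the form

$$
\mathcal S^{\rm NP}=\frac{N^2}{Q^2}\Big(a_1+a_2\ln\frac{Q}{\tilde NQ_0}\Big)+\frac{a_3}{Q^2}\ln\frac{Q}{Q_0},\qquad \tilde N=Ne^{\gamma_E},
\tag{1.1}
$$

and found it necessary for describing low-mass data. An important feature of Eq. (1.1) is that it has no term linear in $1/Q$.

Several approaches support this feature. Beneke and Braun [2] established it for a single dressed gluon. Laenen, Sterman and Vogelsang [3] found only even powers in the exponent of two eikonal lines. Caola *et al.* [4] extended the single-gluon result to observables that are inclusive in QCD radiation. Sterman and Vogelsang [5] showed that the running coupling induces no linear term in the eikonal cross section for an electroweak boson at fixed $p_T$. They left open whether the corrections to other single-particle reactions, such as hadron production, begin at $1/p_T$ or at $1/p_T^2$.

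To reach non-abelian effects, Fontes, Horstmann, Melnikov and Tagliabue [6] proposed generating the gluon mass by the Higgs mechanism. In that theory they found that linear terms cancel at two loops for heavy quarks produced by a colourless current [7]. Much earlier, Korchemsky [8] had suggested that a correlation between initial-state Coulomb exchange and radiation might give an $N/Q$ term in the DY process, but did not compute it.

In this paper we use the theory of Ref. [6] to show that such a correlation does give a linear term, once there are enough coloured partons. The result is Eq. (3.13). In this theory it answers the question of Ref. [5] in favour of $1/p_T$. Odd powers of a small mass are known from non-planar two-loop virtual integrals [9]. The term found here comes from real radiation and is enhanced by $N$.

Section 2 sets up the soft function and recovers the $N^2/Q^2$ terms of Eq. (1.1). Section 3 derives the linear term. Section 4 shows that it survives in cross sections, and Section 5 summarizes the results and their limits.

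## 2. Threshold Resummation

Consider a hard process with any number of massless coloured partons and colourless particles. Partons 1 and 2 are incoming. The parton directions $n_i$ are lightlike, future-pointing and pairwise non-parallel, and $n_{ij}=n_i\cdot n_j$. We start from the threshold factorization formula [10], valid up to terms suppressed by $1/N$:

$$
\tilde\omega(N)=J(N)\,{\rm Tr}\,[\mathbf H\,\mathbf S(x)],\qquad 
\mathbf S(x)=\sum_X \mathbf W_X^\dagger \mathbf W_X\,e^{-x\cdot P_X}.
\tag{2.1}
$$

Here $\mathbf H=|\mathcal M\rangle\langle\mathcal M|$ is the hard matrix, and $\mathbf W_X$ is the amplitude for Wilson lines along the $n_i$ to emit the state $X$. The collinear factor $J$ is trivial in colour. The vector $x$ depends on the kinematics.

- If every outgoing parton fragments into an identified hadron, let $q$ be the total momentum of the hard final state, with mass $Q$ and rapidity $Y$. Moments of $Q^2/\hat s$ give the timelike vector $x=2Nq/Q^2$. The DY process is the case with no outgoing parton.
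- If one outgoing parton $r$ starts an unobserved jet, the weight is $\exp(-Ns_4/\hat s)$, where $s_4$ is the squared recoil mass. Then $x=2Np_r/\hat s$ is lightlike.

The colour charges obey $\sum_i\mathbf T_i=0$. We use an orthonormal basis built with real coefficients from traces and strings of generators. In this basis every contracted product of charges and factors $if^{abc}$ is a real matrix. The dipoles $\mathbf T_i\cdot\mathbf T_j$ are symmetric, while the tripoles

$$
\mathbf F_{ijl}=f^{abc}\,\mathbf T_i^a\mathbf T_j^b\mathbf T_l^c=-i\,[\mathbf T_i\cdot\mathbf T_j,\mathbf T_i\cdot\mathbf T_l],\qquad \sum_{l\ne i,j}\mathbf F_{ijl}=0,
\tag{2.2}
$$

are imaginary and antisymmetric. The hermitian matrix $\mathbf S$ therefore splits into a real symmetric part and an imaginary antisymmetric part $\mathbf S_A$. The latter starts at two loops and is the object we compute.

The theory of Ref. [6] has gauge group SU(2) and a scalar doublet. For SU($N_c$) one can take $N_c$ fundamental scalars with a vacuum value proportional to the unit matrix. All gluons then have the same mass $m$, a global colour symmetry survives, and the scalars do not attach to Wilson lines. We work in Feynman gauge with $m\ll Q/N$. Ultraviolet poles are subtracted in the $\overline{\rm MS}$ scheme, and rapidity divergences are regulated by an infinitesimal $i\delta$ in the eikonal denominators.

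The tree-level current is $g\sum_i\mathbf T_i^a\,n_i^\mu/(n_i\cdot k)$. Define

$$
d\Phi=\frac{d^3k}{(2\pi)^3\,2k^0},\qquad E_{il}=\frac{n_{il}}{(n_i\cdot k)(n_l\cdot k)} .
$$

We need the following two-line integrals for $p=0,1$. Integrating over rapidity and azimuth about the axis of $n_i$ and $n_l$ gives

$$
D^{(p)}_{il}\equiv\int d\Phi\,e^{-x\cdot k}E_{il}\ln^p(n_i\cdot k)
=\frac1{4\pi^2}\int_{m^2}^\infty\frac{dm_T^2}{m_T^2}\,(\ln m_T+c)^p\,K_0(m_Tx_{il})\,I_0\Big(x_\perp\sqrt{m_T^2-m^2}\Big).
\tag{2.3}
$$

Here $x_{il}^2=2(x\cdot n_i)(x\cdot n_l)/n_{il}$, $x_\perp^2=x_{il}^2-x^2$, and $c$ does not depend on $m$.

Split this integral at a fixed value of $m_T$. The upper part is analytic in $m^2$. In the lower part the Bessel functions can be expanded and integrated term by term. Hence $D^{(p)}_{il}$ contains only even powers of $m$, multiplied by logarithms.

For the DY process, one-gluon emission gives $2g^2C_FD^{(0)}_{12}$ with $x_{12}=2N/Q$ and $x_\perp=0$. Its leading power correction is

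$$
-\frac{2\alpha_sC_F}{\pi}\,\frac{N^2m^2}{Q^2}\Big(\frac32+\ln\frac{Q}{\tilde Nm}\Big).
\tag{2.4}
$$

This is the known single-gluon behaviour [2], and it has the form of the $a_1$ and $a_2$ terms in Eq. (1.1).

## 3. Nonperturbative Effect

We take $x$ timelike until the end of this section. The contributions to $\mathbf S$ at order $g^4$ fall into four classes.

(a) Purely virtual graphs do not depend on $x$, and they depend on $m$ only through logarithms.

(b) Two-gluon emission is a product of tree amplitudes with no vanishing denominator, so it gives a real matrix. Self-energy insertions, and three-gluon vertices with two legs on the same line, give colour dipoles. None of these contributes to $\mathbf S_A$.

(c) One real gluon may attach directly to a line $i$. Its momentum then enters the loop only through $n_i\cdot k$. After partial fractions and one integration by residues, the only $k$-dependent loop factor has the form $\int_0^\infty d\lambda/[(\lambda+i\delta)(\lambda\pm n_i\cdot k+i0)]$. The current is therefore $n_i^\mu/(n_i\cdot k)$ times a linear function of $\ln(n_i\cdot k)$. Its interference with the tree current gives the integrals (2.3), which are even in $m$.

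(d) One real gluon may be emitted from a three-gluon vertex that joins two different lines.

Only class (d) can give a linear term in $\mathbf S_A$.

**The one-loop current.** Let $p_i=n_i$ for outgoing and $p_i=-n_i$ for incoming partons, and write $k_i=p_i\cdot k$ and $p_{ij}=p_i\cdot p_j$. With $q_1+q_2=k$, the current of class (d) is

$$
\mathbf J^{\mu a}=g^3\sum_{i<j}f^{abc}\,\mathbf T_i^b\mathbf T_j^c\int\frac{d^dq_1}{(2\pi)^d}\frac{V^\mu}{e_1e_2\,(q_1^2-m^2)(q_2^2-m^2)},
\tag{3.1}
$$

where $e_1=p_i\cdot q_1$, $e_2=p_j\cdot q_2$, and every denominator carries $+i0$. The numerator is

$$
\begin{aligned}
V^\mu&=p_{ij}(q_1-q_2)^\mu+p_j^\mu\;p_i\cdot(k+q_2)-p_i^\mu\;p_j\cdot(k+q_1)\\
&=(k_ip_j^\mu-k_jp_i^\mu)+(e_1p_j^\mu-e_2p_i^\mu)+p_{ij}(q_1-q_2)_T^\mu ,
\end{aligned}
\tag{3.2}
$$

where $T$ means transverse to $p_i$ and $p_j$.

Combine the gluon propagators with a Feynman parameter $y=1-\bar y$. The shift $q_1=yk+\ell$ gives the denominator $(\ell^2-M^2)^2$, with $M^2=(1-y\bar y)m^2>0$. In each term of the second bracket of Eq. (3.2) one eikonal denominator cancels. What remains is proportional to $p_i^\mu\int_0^1dy\,M^{d-4}/(yk_i+i\delta)$, or to its mirror image, and has the form of class (c).

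The first bracket multiplies the scalar integral $I$, which is finite. Exponentiating the eikonal denominators gives

$$
I=-\frac{i}{8\pi^2}\int_0^1dy\int_0^\infty ds_1ds_2\;e^{i(s_1yk_i+s_2\bar yk_j)}\,K_0\Big(M\sqrt{2s_1s_2\,p_{ij}+i0}\Big).
$$

We insert $K_0(2\sqrt Z)=\frac12\int\frac{dt}{2\pi i}\Gamma(t)^2Z^{-t}$ with $0<{\rm Re}\,t<1$, and integrate over $s_1$ and $s_2$. The remaining integral is $\int\frac{dt}{2\pi i}\,\pi^2\zeta^t/\sin^2\pi t=\zeta\ln\zeta/(\zeta-1)$, so that

$$
I=\frac{i}{16\pi^2k_ik_j}\int_0^1\frac{dy}{y\bar y}\,\frac{\zeta\ln\zeta}{\zeta-1},\qquad
\zeta=\frac{2y\bar y\,(-ik_i)(-ik_j)}{M^2(p_{ij}+i0)}=e^{-i\pi\sigma_{ij}}\,\frac{y\bar y\,m_T^2}{M^2}.
\tag{3.3}
$$

Here $m_T^2=2k_ik_j/p_{ij}=m^2+k_T^2$. The sign $\sigma_{ij}$ is $-1$ if both partons are incoming and $+1$ otherwise.

The integrand in Eq. (3.3) is symmetric under $y\leftrightarrow\bar y$. The last term of Eq. (3.2), which is proportional to $(y-\bar y)k_T+2\ell_T$, therefore integrates to zero. Up to terms of class (c),

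$$
\mathbf J^{\mu a}=-\frac{ig^3}{16\pi^2}\sum_{i<j}f^{abc}\,\mathbf T_i^b\mathbf T_j^c
\Big(\frac{n_i^\mu}{n_i\cdot k}-\frac{n_j^\mu}{n_j\cdot k}\Big)
\int_0^1\frac{dy\;m_T^2}{m^2+y\bar yk_T^2}\Big[\ln\frac{y\bar y\,m_T^2}{M^2}-i\pi\sigma_{ij}\Big].
\tag{3.4}
$$

As a check, for $k_T\gg m$ the last integral becomes $\ln^2(k_T^2/m^2)-2i\pi\sigma_{ij}\ln(k_T^2/m^2)$ plus a constant. This matches the $\ln^2k_T^2$ and $i\pi\ln k_T^2$ terms in the massless current of Catani and Grazzini [11], where the same prefactor multiplies $2\epsilon^{-2}(e^{-i\pi\sigma_{ij}}k_T^2)^{-\epsilon}$.

We now contract Eq. (3.4) with the tree current, using $-g_{\mu\nu}$, and add the conjugate. The logarithm gives a real matrix. In the $i\pi$ term, absorption on line $i$ or $j$ drops out because $f^{abc}\{\mathbf T_i^a,\mathbf T_i^b\}=0$. Hence, up to terms even in $m$,

$$
\mathbf S_A=2\pi\alpha_s^2\sum_{i<j}\sum_{l\ne i,j}\sigma_{ij}\,\mathbf F_{ijl}\,\mathcal T_{ij;l},\qquad
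\mathcal T_{ij;l}=\int d\Phi\,e^{-x\cdot k}\,m_T^2\,B(k_T)\,(E_{li}-E_{lj}),
\tag{3.5}
$$

where

$$
B(k_T)=\int_0^1\frac{dy}{m^2+y\bar yk_T^2}=\frac1\pi\int d^2w\;e^{i\mathbf k_T\cdot\mathbf w}\,K_0^2(mw).
\tag{3.6}
$$

**The phase-space integral.** The integral $\mathcal T_{ij;l}$ converges and needs no regulator. By a Lorentz transformation and a rescaling of the directions we can set

$$
n_i=(1,\mathbf 0,1),\qquad n_j=(1,\mathbf 0,-1),\qquad n_l=(1,\mathbf e,0).
$$

In this frame $m_T^2(E_{li}-E_{lj})=2k^z/(n_l\cdot k)$. Write $x=(x^0,\mathbf x,\xi)$ and $a=x\cdot n_l>0$. In invariant form,

$$
\xi=\xi_{ij;l}=\frac{(x\cdot n_j)\,n_{il}-(x\cdot n_i)\,n_{jl}}{\sqrt{2\,n_{ij}n_{il}n_{jl}}}.
\tag{3.7}
$$

Inserting Eq. (3.6) replaces $x$ by $X=(x^0,\mathbf x+i\mathbf w,\xi)$. Its square $R^2=x^2+w^2-2i\,\mathbf x\cdot\mathbf w$ has a positive real part. We use

$$
\int d\Phi\,e^{-X\cdot k}=\frac{mK_1(mR)}{4\pi^2R},\qquad
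\int d\Phi\,\frac{e^{-X\cdot k}}{n_l\cdot k}=\frac{K_0(mR)}{4\pi^2\,n_l\cdot X}.
$$

The second formula follows from the first by integrating along $X+sn_l$, whose square is linear in $s$. The factor $k^z$ is obtained by differentiating with respect to $\xi$. This gives the exact representation

$$
\mathcal T_{ij;l}=\frac{\xi}{2\pi^3}\int d^2w\;\frac{K_0^2(mw)}{a-i\,\mathbf e\cdot\mathbf w}\;\frac{mK_1(mR)}{R}.
\tag{3.8}
$$

**The small-mass expansion.** Put $z=mw$, $\rho=R/w$, $L(z)=\ln(ze^{\gamma_E}/2)$ and

$$
\Omega(z,\rho)=\frac{zK_1(z\rho)}{\rho}\,K_0^2(z)-\frac{L^2(z)}{\rho^2}.
$$

Then Eq. (3.8) reads

$$
\mathcal T_{ij;l}=\frac{\xi}{2\pi^3}\int_0^\infty\frac{dw}{w^2}\int_0^{2\pi}\frac{d\varphi}{a/w-i\cos\varphi}\Big[\frac{L^2(z)}{\rho^2}+\Omega(z,\rho)\Big].
\tag{3.9}
$$

We need two facts, valid for all $\eta>0$ and any smooth periodic function $G$:

$$
\int_0^{2\pi}\frac{d\varphi}{\eta-i\cos\varphi}=\frac{2\pi}{\sqrt{1+\eta^2}},\qquad
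\Big|\int_0^{2\pi}\frac{G\,d\varphi}{\eta-i\cos\varphi}\Big|\le C\,\big(\sup|G|+\sup|G'|\big).
\tag{3.10}
$$

The constant $C$ does not depend on $\eta$. To prove the bound, subtract from $G$ the function $\alpha+\beta\sin\varphi$ that agrees with it at $\varphi=\pm\pi/2$. The remainder is at most a multiple of $|\cos\varphi|\sup|G'|$, and the term in $\sin\varphi$ integrates to zero.

By Eq. (3.10), the $L^2$ term of Eq. (3.9) converges. It is a quadratic polynomial in $\ln m$. For the $\Omega$ term, choose $w_0$ independent of $m$ such that $|\rho-1|<1/2$ for $w>w_0$.

For $w<w_0$ we have $|R|\ge w$, and the series for the Bessel functions give $\Omega/w^2=O(m^2|\ln mw|^3)$. This region contributes $O(m^2\ln^3m)$.

For $w>w_0$, both $\rho-1$ and $\partial_\varphi\rho$ are $O(1/w)$. Both $\Omega$ and $\partial_\rho\Omega$ are bounded by a multiple of $\chi(z)=\min(1,z^2)(1+|\ln z|^3)$. Applying Eq. (3.10) to $G=\Omega(z,\rho)-\Omega(z,1)$ shows that the angular integral equals $2\pi\,\Omega(z,1)+O(\chi(z)/w)$.

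The error integrates to $O(m^2\ln^4m)$. The main term gives $2\pi m\int_{mw_0}^\infty dz\,\Omega(z,1)/z^2$, and lowering the limit to zero changes it by $O(m^2\ln^3m)$. Therefore

$$
\mathcal T_{ij;l}=P(\ln m)-\frac{\kappa}{\pi^2}\,m\,\xi_{ij;l}+O(m^2\ln^4m),\qquad
\kappa=\int_0^\infty\frac{dz}{z^2}\big[L^2(z)-zK_1(z)K_0^2(z)\big],
\tag{3.11}
$$

where $P$ is a polynomial.

To evaluate $\kappa$, let $c_k=\int_0^\infty z^kK_0^3\,dz$, continued analytically in $k$. The number $-\kappa$ is the continuation to $s=0$ of

$$
\int_0^\infty z^{s-1}K_1K_0^2\,dz=\tfrac13(s-1)\,c_{s-2},
$$

so $\kappa=c_{-2}/3$. From Ref. [12] we take

$$
(k+1)^4c_k-2(5k^2+20k+21)\,c_{k+2}+9c_{k+4}=0,\qquad
c_0=\frac{3\,\Gamma(1/3)^6}{2^{17/3}\,\pi},\qquad c_2=\frac{c_0}9-\frac{\pi^4}{24c_0}.
$$

The recursion is the Mellin transform of the differential equation for $K_0^3$, so it holds for complex $k$. At $k=-2$ it gives $c_{-2}=2c_0-9c_2$, and hence

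$$
\kappa=\frac{c_0}{3}+\frac{\pi^4}{8c_0}\simeq4.07 .
\tag{3.12}
$$

In particular, $\kappa$ is strictly positive.

**The colour sum.** In Eq. (3.5) each set of three partons contributes

$$
\mathbf F_{ijl}\,\big(\sigma_{ij}\mathcal T_{ij;l}+\sigma_{jl}\mathcal T_{jl;i}+\sigma_{li}\mathcal T_{li;j}\big).
$$

Equation (3.7) gives $\xi_{ij;l}+\xi_{jl;i}+\xi_{li;j}=0$. The linear terms thus cancel whenever the three signs are equal. They survive only in the sets that contain both incoming partons, where they add up to $-2$ times the term of the pair $(1,2)$.

Let $y_x$ and $y_l$ be the rapidities of $x$ and $n_l$ along the direction of parton 1, so that $\xi_{12;l}=x_{12}\sinh(y_x-y_l)$. We arrive at the main result:

$$
\boxed{\;\mathbf S_A=\mathbf P(\ln m)+\frac{4\kappa}{\pi}\,\alpha_s^2\;m\,x_{12}\sum_{l\ge3}\mathbf F_{12l}\,\sinh(y_x-y_l)+O(m^2\ln^4m)\;}
\tag{3.13}
$$

at order $\alpha_s^2$, where $\mathbf P$ is a matrix polynomial. The linear term does not depend on the regulators. With at most one incoming parton, all the $\sigma_{ij}$ are equal and there is no linear term.

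The odd power has a simple origin. The Yukawa field of each parton is concentrated on a null plane. Two such planes meet in a two-dimensional surface, but three meet in a line. In Eq. (3.8) this line is selected by the factor $1/(a-i\,\mathbf e\cdot\mathbf w)$, which develops a term $\pi\delta(\mathbf e\cdot\mathbf w)$ at distances $w\sim1/m\gg a$.

**Lightlike $x$.** Equation (3.13) also holds when $x$ lies along an outgoing direction $n_r$. There are three cases for $\mathcal T_{ij;l}$.

- If $r$ is not one of $i,j,l$, the singularity of $1/R^2$ at $w=0$ is integrable and the estimates above are unchanged.
- If $r=l$, the integrand of Eq. (3.5) is odd in $k^z$, and $\mathcal T_{ij;l}=\xi_{ij;l}=0$.
- If $r=i$, then $R=w$ and $\xi=a$. Equation (3.8) becomes $\pi^{-2}\int dw\,(1+w^2/a^2)^{-1/2}K_0^2(mw)\,mK_1(mw)$. Its divergence at $w=0$ does not depend on $l$, so it cancels by Eq. (2.2). The region $w>w_0$, which supplies the linear term, is unaffected. The case $r=j$ is the same.

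The two-line integrals that involve $r$ have $x_{il}=0$. Once regulated, they depend on $m$ only through logarithms.

## 4. Results for Cross Sections

We write $\langle\mathbf F\rangle={\rm Tr}[\mathbf H\mathbf F]/{\rm Tr}\,\mathbf H$. With two or three coloured partons there is no tripole, by Eq. (2.2). Equation (3.13) then gives no correction to the DY cross section, whether inclusive or recoiling against one parton. This is consistent with Eq. (1.1) and with Refs. [2–5].

With four partons, $\mathbf F_{124}=-\mathbf F_{123}$. If both outgoing partons are identified, the relative correction is

$$
\frac{\delta\tilde\omega}{\tilde\omega}=\frac{8\kappa}{\pi}\,\alpha_s^2\,\frac{Nm}{Q}\,\big[\sinh(Y-y_3)-\sinh(Y-y_4)\big]\,\langle\mathbf F_{123}\rangle .
\tag{4.1}
$$

For single-hadron production, let parton 3 fragment at angle $\hat\theta$ to parton 1 in the partonic centre-of-mass frame, and let parton 4 be unobserved. Then $y_x=y_4$ and $x_{12}=2Np_T/\hat s$, with $p_T$ the parton transverse momentum. The unobserved parton drops out of the sum, leaving

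$$
\frac{\delta\tilde\omega}{\tilde\omega}=-\frac{4\kappa}{\pi}\,\alpha_s^2\,\frac{Nm}{p_T}\,\cos\hat\theta\;\langle\mathbf F_{123}\rangle .
\tag{4.2}
$$

Since $\mathbf F_{123}$ is antisymmetric, $\langle\mathbf F_{123}\rangle$ requires a relative phase between the colour components of the hard amplitude. We give two cases where it does not vanish.

**A phase at tree level.** Consider $q\bar q\to q'\bar q'$ through an $s$-channel gluon and through a colourless resonance, such as the $Z$, with a width much larger than $Q/N$. For each helicity, $|\mathcal M\rangle=A_1|1\rangle+A_8|8\rangle$.

In this basis $\mathbf T_1\cdot\mathbf T_2$ is diagonal, and its eigenvalues differ by $N_c/2$. The off-diagonal element of $\mathbf T_1\cdot\mathbf T_3$ has modulus $\sqrt{N_c^2-1}/(2N_c)$. With a suitable sign for $|8\rangle$, Eq. (2.2) gives

$$
\langle\mathcal M|\mathbf F_{123}|\mathcal M\rangle=-\tfrac12\sqrt{N_c^2-1}\;{\rm Im}(A_1^*A_8).
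\tag{4.3}
$$

On the resonance peak $A_1^*A_8$ is purely imaginary. The interference term therefore has a linear correction at relative order $\alpha_s^2$, and the symmetric part of the two-loop soft matrix does not enter it.

**The Coulomb phase.** Consider $qq'\to qq'$ with distinct flavours and flavour flow $1\to3$, $2\to4$. The quarks may also emit a DY pair. In either case the Born amplitude is proportional to the $t$-channel octet $|8_t\rangle$. The one-loop hard amplitude contains the universal phase [13]

$$
|\mathcal M\rangle=\Big[1-2i\alpha_s\ln\frac Q\mu\;\mathbf T_1\cdot\mathbf T_2+\dots\Big]|\mathcal M_0\rangle .
$$

Its other logarithms multiply real matrices or the unit matrix, and do not contribute to $\langle\mathbf F_{123}\rangle$.

Put $\mathbf A=\mathbf T_1\cdot\mathbf T_2$ and $\mathbf B=\mathbf T_1\cdot\mathbf T_3$, so that $i[\mathbf F_{123},\mathbf A]=[[\mathbf A,\mathbf B],\mathbf A]$. The matrix $\mathbf B$ is diagonal in the $t$-channel basis, with $B_1-B_8=-N_c/2$. Hence

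$$
\langle8_t|\,i[\mathbf F_{123},\mathbf A]\,|8_t\rangle=2\,|\langle1_t|\mathbf A|8_t\rangle|^2\,(B_1-B_8)=2\,\frac{N_c^2-1}{4N_c^2}\Big(-\frac{N_c}2\Big)=-\frac{C_F}{2}.
$$

At the soft scale $\mu=Q/N$ this gives

$$
\langle\mathbf F_{123}\rangle=\alpha_sC_F\ln N+\text{terms without }\ln N .
\tag{4.4}
$$

Equations (4.1) and (4.2) then contain terms of order $\alpha_s^3\,(Nm/Q)\ln N$ in unpolarized cross sections. The unknown three-loop soft matrix cannot cancel them, because it depends on $N$ and $Q$ only through $N/Q$.

The real part of the one-loop hard matrix multiplies the symmetric part of the two-loop soft matrix. That part consists of two-line webs, for which Refs. [3, 5] find no linear term. We have not recomputed it in the massive theory. If their conclusion carries over, Eqs. (4.1), (4.2) and (4.4) give the complete coefficient of $\alpha_s^3(Nm/Q)\ln N$.

**The NP term.** As in Ref. [1], we may read the form of the NP correction from the infrared sensitivity of perturbation theory. In addition to terms like those in Eq. (1.1), the soft matrix then needs the term

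$$
\delta\mathbf S^{\rm NP}=a_0\,\frac NQ\sum_{l\ge3}\mathbf F_{12l}\,\sinh(Y-y_l).
\tag{4.5}
$$

The same parameter $a_0$ enters single-particle kinematics through Eq. (3.13). In the massive theory $a_0=(8\kappa/\pi)\,\alpha_s^2m\simeq10.4\,\alpha_s^2m$. In QCD it would be a quantity of order $\Lambda_{\rm QCD}$, to be fitted to data.

This term belongs inside the colour trace, between the evolution matrices built from the soft anomalous dimension. Because it is a traceless colour matrix, it cannot be absorbed into parton distributions, fragmentation functions or a process-independent factor $\exp\mathcal S^{\rm NP}$.

## 5. Conclusion

We have shown that threshold resummation for massless partons can be linearly sensitive to the infrared region, even though its soft function depends only on the total radiated momentum. In a gauge theory with a Higgs-generated gluon mass, the antisymmetric part of the two-loop soft matrix contains the term of order $Nm/Q$ in Eq. (3.13). The formula holds for any number of partons, in both pair-mass and single-particle kinematics. The term vanishes for the inclusive DY process, but contributes to single-hadron and dihadron production and to DY pairs produced with two identified hadrons. For these reactions the leading correction is one power of $Q$ larger than the form (1.1) would suggest.

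The calculation is perturbative. Its extension to confining QCD in Eq. (4.5) is an inference of the kind made in all gluon-mass analyses, and it does not determine $a_0$. Higher orders may dress the term with logarithms and add other colour structures. In particular, we have not decided whether a DY pair with a single identified hadron acquires a linear term at three loops.
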